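\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[The Integrality Problem for Kac-Moody Groups]
{The Integrality Problem\\ for Kac-Moody Groups over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare two integral forms of a Kac-Moody group over $\Q$: the subgroup generated by the integral root elements, and the stabilizer of the standard lattice in a highest weight module. After refining the Birkhoff decomposition at each prime, we prove that the stabilizer is generated by its subgroups of rank two. Hence the two forms agree in every $2$-spherical type, including $E_{10}$ and $E_{11}$. Then we turn to rank two. In every hyperbolic type of rank two the stabilizer is not finitely generated, so the integrality problem has a negative answer in general. Once $2$ is inverted, the two forms agree in all types.
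\end{abstract}

\maketitle

\section*{Introduction}

The group of integral points of a simply connected Chevalley group has two descriptions. It is the stabilizer of a lattice in a faithful representation, and it is the group generated by the root elements $x_\alpha(1)$ \cite{St}. The first description is the one used in the theory of automorphic forms. The second is the one used in computations with generators.

Both descriptions make sense for the minimal Kac-Moody group $G$ over $\Q$ attached to a generalized Cartan matrix $A=(a_{ij})$. Let $G$ act on an integrable highest weight module $V$ with its standard lattice $V_\Z$. The group $G(\Z)$ generated by the integral root elements preserves $V_\Z$. The {\em integrality problem} asks whether it is the whole stabilizer of $V_\Z$. The problem is posed in this form by Ali, Carbone, Liu and Murray \cite{ACLM,ACM}. Its background is Garland's arithmetic theory of loop groups \cite{Ga} and Tits' construction of Kac-Moody groups over rings \cite{Ti}. The types $E_{10}$ and $E_{11}$ have drawn special attention, because their integral forms have been proposed as duality groups in string theory; see \cite{HT,AC}.

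In untwisted affine type the problem amounts to the elementary generation of a Chevalley group over $\Z[t,t^{-1}]$. For Chevalley groups of rank at least two this is known, by work of Suslin \cite{Su} for $SL_n$ and of Stavrova \cite{Sta} in general. For arbitrary symmetrizable $A$, the paper \cite{ACLM} proves integrality for certain unipotent subgroups, namely inversion subgroups and subgroups generated by commuting real root groups. As far as we know, the problem has not been decided for any indecomposable matrix of indefinite type.

Our argument has a parallel in Lee's construction of Iwahori-Hecke algebras of $SL_2$ over $2$-dimensional local fields \cite{Le}. Lee uses the integral structure of rank two, so that a double coset has a coarse label and a finer one coming from the residue field. He then keeps only the part of a product on which the coarse label behaves generically, and computes that part with explicit coset representatives in $SL_2$. We apply two analogous steps to pairs of Borel subgroups of $G$. The coarse label of a pair is its Birkhoff cell over $\Q$, and the finer labels are found at the primes $p$. For a loop group, this is the passage from the $t$-adic valuation of $\Q_p((t))$ to its valuation of rank two. We show that one may keep only generic pairs, and that these are governed by $2\times 2$ integer matrices.

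In the first part of the paper we identify the stabilizer of $V_\Z$ with the image of a subgroup $\Gamma(\Z)$ of $G$ which does not depend on $V$. We prove that $\Gamma(\Z)$ is always generated by its subgroups of rank two (Theorem \ref{thm-ranktwo}). It follows that $\Gamma(\Z)=G(\Z)$ whenever $A$ is $2$-spherical, that is, whenever $a_{ij}a_{ji}\le 3$ for all $i\ne j$ (Corollary \ref{cor-spherical}). This covers all simply laced types, in particular $E_{10}$ and $E_{11}$, and all hyperbolic types of rank at least four.

In the second part we study rank two. If $a_{12}a_{21}\ge 5$, we prove that the stabilizer of $V_\Z$ is not finitely generated (Theorem \ref{thm-infinite}). Since $G(\Z)$ has four generators, the answer to the integrality problem is negative in every hyperbolic type of rank two. The failure disappears when $2$ is inverted: over $\Z[1/2]$ the two integral forms agree for every generalized Cartan matrix (Theorem \ref{thm-half}).

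These results do not classify the matrices with $\Gamma(\Z)=G(\Z)$. Over $\Z$ we do not treat the two affine matrices of rank two. For matrices of higher rank which are not $2$-spherical, we prove over $\Z$ only the reduction to rank two. We also leave aside the question whether the group defined over $\Z$ by Tits' presentation embeds in $G$.

Some ingredients have earlier sources. Galleries of opposite pairs of chambers are a standard tool for twin buildings over a field \cite{AM}, and we use them at all primes at once. The determinant formula in Lemma \ref{lem-minors} is the identity of Fomin and Zelevinsky for generalized minors \cite{FZ}. Filtering a product of two trees in order to disprove a finiteness property follows Brown \cite{Br} and Bux and Wortman \cite{BW}. The result over $\Z[1/2]$ depends on a theorem of Vaserstein and Liehl \cite{Va,Li}.

The paper consists of three sections and an appendix. Section 1 sets up the notation and the refined Birkhoff decomposition. Section 2 introduces the group $\Gamma(\Z)$ and proves the reduction to rank two. Section 3 treats rank two. The appendix contains two lemmas on $2\times 2$ matrices which are used in Section 3.

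\vskip 1cm

\section{Birkhoff Decomposition}

In this section, we attach invariants to a pair of Borel subgroups and compute how they change along cosets of $SL_2$. The standard facts on Kac-Moody groups listed below can be found in \cite{PK,Ti,Ma}.

\vskip 5mm

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite and $|I|\ge2$. Its Kac-Moody algebra over $\Q$ has Chevalley generators $e_i,f_i$, linearly independent simple roots $\alpha_i$ with $\alpha_j(\alpha_i^\vee)=a_{ij}$, and fundamental weights $\omega_i$. Let $W$ be the Weyl group, with simple reflections $s_i$. For $J\subset I$, let $W_J$ be the subgroup generated by the $s_j$ with $j\in J$.

For a dominant integral weight $\lambda$, let $V^\lambda$ be the irreducible module with highest weight vector $v_\lambda$. Let $v^*_\lambda$ be the linear form which is $1$ on $v_\lambda$ and vanishes on the other weight spaces. Applying products of divided powers of the $f_i$ to $v_\lambda$, we obtain vectors which span a lattice $V^\lambda_\Z$. It is graded by weights and stable under the divided powers of the $e_i$ and $f_i$. We put $V^\lambda_R=V^\lambda_\Z\otimes R$.

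Let $G$ be the simply connected minimal Kac-Moody group of $A$ over $\Q$. It is generated by the images of homomorphisms $\varphi_i:SL_2(\Q)\to G$. We write
\[ x_i(a)=\varphi_i\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
y_i(a)=\varphi_i\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad
n_i=\varphi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix},\]
and we let $n_w$ be the product of the $n_i$ along a reduced word for $w$. We use the following facts.
\begin{enumerate}
\item[(G1)] There are representations $\pi_\lambda:G\to GL(V^\lambda)$ in which $x_i(a)$ and $y_i(a)$ act as $\exp(ae_i)$ and $\exp(af_i)$. The elements $t=\prod_i\varphi_i(\diag(t_i,t_i^{-1}))$ form a subgroup $T\cong(\Q^\times)^I$, and $t$ acts on the weight space of $\mu$ by $\prod_i t_i^{\mu(\alpha_i^\vee)}$.
\item[(G2)] Let $U_+$ and $U_-$ be generated by the positive and the negative real root groups, and put $B_\pm=TU_\pm$. Then $B_+\cap B_-=T$ and $G=\coprod_{w\in W}B_-n_wB_+$.
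\item[(G3)] Each of $B_\pm$ is the Borel subgroup of a Tits system with Weyl group $W$. The parabolic subgroups of rank one are $P_i^\pm=\varphi_i(SL_2(\Q))B_\pm$. The groups $\varphi_i^{-1}(B_+)$ and $\varphi_i^{-1}(B_-)$ consist of the upper and the lower triangular matrices.
\item[(G4)] If $ws_i>w$, then $n_wy_i(a)n_w^{-1}\in U_-$. If $s_iw>w$, then $n_w^{-1}x_i(a)n_w\in U_+$.
\end{enumerate}

For a subring $R$ of $\Q$, let $G(R)$ be the subgroup generated by all $x_i(a)$ and $y_i(a)$ with $a\in R$, and put $B_\pm(R)=B_\pm\cap G(R)$. The group $G(R)$ preserves each $V^\lambda_R$. Since $R$ is Euclidean, $G(R)$ contains $\varphi_i(SL_2(R))$, and hence the group $T(R)=(R^\times)^I$. As $SL_2(R)$ is transitive on $\mathbb P^1(\Q)$, we have $P_i^\pm=\varphi_i(SL_2(R))B_\pm$. So $G(R)B_\pm$ is stable under right multiplication by every $P_i^\pm$, and we obtain
\begin{equation}\label{eqn-iwasawa}
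G=G(R)B_\pm,\qquad P_i^\pm\cap G(R)=\varphi_i(SL_2(R))B_\pm(R).
\end{equation}

\begin{Def}
A {\em pair} is an element $z$ of $G/B_+\times G/B_-$. We write $z=(gB_+,hB_-)$ with $g,h\in G(\Z)$, and define the {\em minors} of $z$ by
\[ \Delta_i(z)=\left|v^*_{\omega_i}(h^{-1}g\,v_{\omega_i})\right|\in\Z_{\ge0},\qquad i\in I. \]
The group $G$ acts diagonally on pairs. The base pair is $z^0=(B_+,B_-)$.
\end{Def}

The group $B_+(R)$ multiplies $v_\lambda$ by units of $R$, and $B_-(R)$ does the same to $v_\lambda^*$. Hence the minors are well-defined, and representatives $g,h\in G(R)$ give the same numbers up to units of $R$. In particular, $G(R)$ preserves the minors up to units of $R$.

For $x\in G$, let $M_i(x)$ be the $2\times2$ block of $\pi_{\omega_i}(x)$ belonging to the vectors $v_{\omega_i}$ and $f_iv_{\omega_i}$. The span of these vectors is stable under $P_i^+$, and the sum of the other weight spaces is stable under $P_i^-$. Therefore
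\begin{equation}\label{eqn-block}
M_i(\varphi_i(m))=m,\qquad M_i(p_-xp_+)=M_i(p_-)M_i(x)M_i(p_+)\quad\text{for }p_\pm\in P_i^\pm.
\end{equation}

Let $z=(gB_+,hB_-)$ with $g,h\in G(\Z)$, and let $m,m'\in SL_2(\Z)$. The pair
\[ z_{ij}(\xi,\eta)=\left(g\varphi_i(m)B_+,\ h\varphi_j(m')^{-1}B_-\right) \]
depends only on the first column $\xi$ of $m$ and the first row $\eta$ of $m'$. These are primitive vectors, which we take up to sign. For $\xi_0=(1,0)^T$ and $\eta_0=(1,0)$ we recover $z$. The pairs $z_{ij}(\xi,\eta_0)$ form the {\em $(i,+)$-panel} of $z$, and the pairs $z_{ij}(\xi_0,\eta)$ form its {\em $(j,-)$-panel}.

Thus each panel is identified with $\mathbb P^1(\Q)$. By (\ref{eqn-block}), if we start from another pair of the panel and use representatives in $G(R)$, the coordinate changes by an element of $GL_2(R)$. A {\em path} is a finite sequence of pairs in which any two consecutive terms lie in a common panel. Any two pairs are joined by a path.

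\begin{Lem}\label{lem-minors}
Let $z$ be as above, and put $M_i=M_i(h^{-1}g)$ and $z'=z_{ij}(\xi,\eta)$.
\begin{enumerate}
\item If $k\notin\{i,j\}$, then $\Delta_k(z')=\Delta_k(z)$.
\item If $i\ne j$, then $\Delta_i(z')=|\eta_0M_i\xi|$ and $\Delta_j(z')=|\eta M_j\xi_0|$.
\item If $i=j$, then $\Delta_i(z')=|\eta M_i\xi|$.
\item If $h^{-1}g\in B_-B_+$, then $|\det M_i|=\prod_{k\ne i}\Delta_k(z)^{-a_{ki}}$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $k\ne i$ the group $\varphi_i(SL_2(\Q))$ fixes $v_{\omega_k}$ and $v^*_{\omega_k}$. Together with (\ref{eqn-block}), this gives (1), (2) and (3). For (4), write $h^{-1}g=u_-tu_+$ with $u_\pm\in U_\pm$ and $t\in T$. Then $\Delta_k(z)=|t_k|$ and $\det M_i=\det M_i(t)=t_i^2\prod_kt_k^{-a_{ki}}$.
\end{proof}

A {\em place} $v$ will mean either $0$ or a prime number $p$. We put $O_0=k_0=\Q$, $O_p=\Z_{(p)}$ and $k_p=\mathbb F_p$. Let $K_0$ be the trivial group. Let $K_p$ be the normal subgroup of $G(O_p)$ consisting of the elements which act trivially on every $V^\lambda_{k_p}$. For $w\in W$ we define
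\[ C_v(w)=K_v\,B_-(O_v)\,n_w\,B_+(O_v). \]

\begin{Prop}\label{prop-birkhoff}
We have $G(O_v)=\coprod_{w\in W}C_v(w)$. For a pair $z=(gB_+,hB_-)$ with $g,h\in G(O_v)$, define $\delta_v(z)\in W$ by $h^{-1}g\in C_v(\delta_v(z))$. Then the following hold.
\begin{enumerate}
\item The minor $\Delta_i(z)$ is nonzero in $k_v$ if and only if $\delta_v(z)\in W_{I\setminus\{i\}}$.
\item On an $(i,+)$-panel, $\delta_v$ takes two values $w<ws_i$. On an $(i,-)$-panel, it takes two values $w<s_iw$. In both cases the longer value is taken exactly on one fiber of the reduction map $\mathbb P^1(\Q)\to\mathbb P^1(k_v)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $O=O_v$, and let $m\in SL_2(O)$ have first column $(\alpha,\beta)^T$. If $\alpha$ is a unit, then $\varphi_i(m)\in y_i(\beta/\alpha)B_+(O)$. Otherwise $\varphi_i(m)\in x_i(\alpha/\beta)n_iB_+(O)$, and $x_i(\alpha/\beta)\in K_v$. For $w<ws_i$, it follows from (G4) that
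\begin{equation}\label{eqn-cells}
n_w\varphi_i(m)\in\begin{cases}C_v(w)&\text{if }\alpha\in O^\times,\\ C_v(ws_i)&\text{otherwise.}\end{cases}
\end{equation}
With (\ref{eqn-iwasawa}) this gives
\begin{equation}\label{eqn-union}
C_v(w)\cup C_v(ws_i)=K_v\,B_-(O)\,n_w\left(P_i^+\cap G(O)\right).
\end{equation}
So the union of all the $C_v(w)$ is stable under right multiplication by each $\varphi_i(SL_2(O))$, and it equals $G(O)$.

If $x\in C_v(w)$, the image of $xv_\lambda$ in $V^\lambda_{k_v}$ is a nonzero vector of weight $w\lambda$ plus vectors of lower weights. Taking $\lambda$ regular, we see that the union is disjoint. Taking $\lambda=\omega_i$, whose stabilizer is $W_{I\setminus\{i\}}$, we obtain (1).

Consider an $(i,+)$-panel. By (\ref{eqn-union}), it contains a pair with representatives $g,h\in G(O)$ such that $h^{-1}g\in K_vB_-(O)n_w$ and $w<ws_i$. In the corresponding coordinate, (2) is the statement (\ref{eqn-cells}). A change of coordinate by $GL_2(O)$ permutes the fibers of the reduction map. For an $(i,-)$-panel we argue in the same way, using first rows and the second half of (G4).
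\end{proof}

We call a pair $z$ {\em opposite} if $\delta_0(z)=1$. This means that all minors of $z$ are nonzero, or equivalently that $z\in Gz^0$.

\vskip 1cm

\section{Arithmetic Kac-Moody groups}

In this section, we define the group $\Gamma(R)$ and show that it gives the stabilizer of the lattice. Then we prove that it is generated in rank two.

\vskip 5mm

From now on $R$ is a proper subring of $\Q$. A {\em prime of $R$} is a prime number which is not invertible in $R$.

\begin{Def}
We put
\[ \Gamma(R)=\bigcap_{p}G(\Z_{(p)}), \]
where $p$ runs over the primes of $R$. A pair is {\em unimodular} if all its minors are units of $R$. A pair is {\em generic} if its minors are nonzero and pairwise coprime in $R$.
\end{Def}

The group $\Gamma(R)$ contains $G(R)$, and it preserves the minors up to units of $R$. By Proposition \ref{prop-birkhoff} (1), an opposite pair $z$ is generic exactly when $\delta_p(z)$ has length at most $1$ for every prime $p$ of $R$. The next lemma allows us to discard all other pairs.

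\begin{Lem}\label{lem-generic}
\begin{enumerate}
\item For any place $v$, two pairs with $\delta_v=1$ are joined by a path on which $\delta_v=1$.
\item Any two generic pairs are joined by a path of generic pairs.
\end{enumerate}
\end{Lem}

\begin{proof}
We first describe an operation. Let $z$ and $z'$ lie in a common $(i,+)$-panel, where $z=z'$ is allowed. Let $j\in I$, and let $S$ be a finite set of places. The two pairs have the same second component, so their $(j,-)$-panels have a common coordinate $\eta$. For each $v\in S$, Proposition \ref{prop-birkhoff} (2) singles out one point of $\mathbb P^1(k_v)$ for $z$ and one for $z'$. The line $\mathbb P^1(k_v)$ has at least three points, and infinitely many primitive rows have prescribed reductions at finitely many primes. So we can choose $\eta$ avoiding both points for every $v\in S$. We obtain pairs $\bar z$ and $\bar z'$ in the $(j,-)$-panels of $z$ and $z'$. They lie in a common $(i,+)$-panel, and
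\[ \delta_v(\bar z)=\min\{\delta_v(z),s_j\delta_v(z)\},\qquad
\delta_v(\bar z')=\min\{\delta_v(z'),s_j\delta_v(z')\}\qquad(v\in S). \]
We call this {\em sliding} $z$ and $z'$ along $j$. There is a similar operation with the signs exchanged.

Fix a place $v$, and call the length of $\delta_v(z)$ the length of $z$. Consider a path whose maximal length $L$ is not attained at either end. We construct a path with the same ends and smaller maximal length, using slides with $v\in S$. By symmetry, it is enough to describe each step for one choice of signs.

\begin{enumerate}
\item[(a)] Suppose that consecutive terms $z,z'$ have length $L$ and lie in an $(i,+)$-panel. Then $\delta_v(z)=\delta_v(z')$. Choose $j$ with $s_j\delta_v(z)<\delta_v(z)$, slide along $j$, and insert $\bar z,\bar z'$ between $z$ and $z'$. The new terms have length $L-1$. So we may assume that no two consecutive terms have length $L$.

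\item[(b)] Let $z_1,z,z_2$ be consecutive terms, with $z$ of length $L$. Suppose that $z_1$ lies in the $(i,+)$-panel of $z$ and $z_2$ in its $(j,-)$-panel. Then $s_j\delta_v(z)<\delta_v(z)$. Slide $z_1$ and $z$ along $j$. The sequence $z_1,\bar z_1,\bar z,z_2$ is a path, and all its terms have length less than $L$.

\item[(c)] Suppose instead that $z_1$ and $z_2$ both lie in positive panels of $z$. Slide $z$ along some $j$ with $s_j\delta_v(z)<\delta_v(z)$, obtaining $z_3$. Then apply (b) to $z_1,z,z_3$ and to $z_2,z,z_3$.
\end{enumerate}

Repeating this construction proves (1). For (2), we use (1) with $v=0$ to find a path of opposite pairs. Let $L_q$ be the maximal length of $\delta_q$ on this path. It is zero for almost all primes $q$. If $L_p\ge2$ for a prime $p$ of $R$, we apply the construction with $v=p$. At each slide we let $S$ consist of $0$, $p$, and all primes dividing a minor of one of the pairs being moved. The new pairs are then opposite. At a prime in $S$ the slide does not increase lengths. At any other prime the lengths are $0$ before the slide, hence at most $1$ after it. Thus $L_p$ decreases, and every other $L_q$ is replaced by a number not exceeding $\max\{L_q,1\}$. After finitely many repetitions all terms are generic.
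\end{proof}

\begin{Prop}\label{prop-transitive}
The group $\Gamma(R)$ acts transitively on the set of unimodular pairs, and the stabilizer of $z^0$ is $T(R)$.
\end{Prop}

\begin{proof}
Let $p$ be a prime and $\gamma\in G(O_p)$. By (\ref{eqn-cells}) and its analogue for rows, the pairs with $\delta_p=1$ in the panels of $\gamma z^0$ are $\gamma y_i(a)z^0$ and $\gamma x_i(a)z^0$, with $a\in O_p$. So Lemma \ref{lem-generic} (1) shows that every pair with $\delta_p=1$ lies in $G(O_p)z^0$.

Let $z$ be unimodular, and write $z=\gamma z^0$ with $\gamma\in G$. Multiplying $\gamma$ on the right by an element of $T$, we may assume by (\ref{eqn-iwasawa}) that $\gamma\in G(\Z)U_+$. For each prime $p$ of $R$ we also have $z=\gamma_pz^0$ with $\gamma_p\in G(O_p)$, and then $\gamma_p=\gamma t$ with $t\in T$. Both $\gamma v_{\omega_i}$ and $\gamma_pv_{\omega_i}=t_i\gamma v_{\omega_i}$ are primitive in $V^{\omega_i}_{O_p}$. Hence $t\in T(O_p)$ and $\gamma\in G(O_p)$. Thus $\gamma\in\Gamma(R)$.

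The stabilizer of $z^0$ is $T\cap\Gamma(R)$. Its action on the vectors $v_{\omega_i}$ shows that it equals $T(R)$.
\end{proof}

\begin{Prop}\label{prop-lattice}
Assume that each connected component of the Dynkin diagram contains an index $i$ with $\lambda(\alpha_i^\vee)>0$. Then the stabilizer of $V^\lambda_R$ in $\pi_\lambda(G)$ is $\pi_\lambda(\Gamma(R))$.
\end{Prop}

\begin{proof}
The group $\Gamma(R)$ preserves $V^\lambda_R=\bigcap_pV^\lambda_{O_p}$. For the converse, let $z=(gB_+,hB_-)$ be opposite, with $g,h\in G(\Z)$. The lines spanned by the vector $gv_\lambda$ and by the form $v_\lambda^*\circ h^{-1}$ depend only on $z$, and they do so $G$-equivariantly. The vector and the form are primitive with respect to $V^\lambda_R$. Writing $h^{-1}g=u_-tu_+$, we find that their pairing is
\begin{equation}\label{eqn-pairing}
v_\lambda^*(h^{-1}g\,v_\lambda)=\pm\prod_i\Delta_i(z)^{\lambda(\alpha_i^\vee)}.
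\end{equation}

Suppose that $\gamma\in G$ stabilizes $V^\lambda_R$. Then $\gamma$ preserves the number (\ref{eqn-pairing}) up to units. Let $J$ be the set of indices $i$ such that $\Delta_i(\gamma z)\in R^\times$ for every unimodular $z$. It contains every $i$ with $\lambda(\alpha_i^\vee)>0$. We show that the neighbors of an index $i\in J$ belong to $J$.

Let $z=\gamma_1z^0$ be unimodular, with $\gamma_1\in\Gamma(R)$. Write $\gamma\gamma_1=gb_+=hb_-$ with $g,h\in G(R)$ and $b_\pm\in B_\pm$. The matrix
\[ M=M_i(h^{-1}g)=M_i(b_-)M_i(b_+)^{-1} \]
has entries in $R$, and its upper left entry is a unit. Replacing $g$ by $gx_i(a)$ and $h$ by $hy_i(a')$ for suitable $a,a'\in R$, we make $M$ diagonal. Then $M_i(b_-)=MM_i(b_+)$ is both lower and upper triangular, so both matrices $M_i(b_\pm)$ are diagonal. Up to scalars we can write
\[ M=\diag(1,d),\qquad M_i(b_+)=\diag(1,c),\qquad M_i(b_-)^{-1}=\diag(1,c'), \]
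with $d\in R$ and $dcc'=1$. The element $\gamma$ carries the unimodular pair $\gamma_1y_i(1)z^0$ to the point $(1:c)$ of the $(i,+)$-panel of $\gamma z$. Since $i\in J$, the minor $\Delta_i$ is a unit at this point, and so $c\in R$. The pair $\gamma_1x_i(-1)z^0$ gives $c'\in R$ in the same way. Thus $d$ is a unit. By Lemma \ref{lem-minors} (4), $\Delta_k(\gamma z)$ is a unit for each neighbor $k$ of $i$.

It follows that $J=I$, so $\gamma z^0$ is unimodular. By Proposition \ref{prop-transitive}, $\gamma\in\Gamma(R)t$ for some $t\in T$ stabilizing $V_R^\lambda$. Write $t=t't''$, where $t'\in T(R)$ and the coordinates of $t''$ are products of integral powers of primes of $R$. The eigenvalues of $t''$ on $V^\lambda$ are such products and are also units. Hence $\pi_\lambda(t'')=1$.
\end{proof}

So the integrality problem asks whether $\Gamma(\Z)$ and $G(\Z)$ have the same image under $\pi_\lambda$. To study it, we remove the nonunit minors of a generic pair one at a time.

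\begin{Def}
Let $z$ be generic. Its {\em support} is $\supp(z)=\{i:\Delta_i(z)\notin R^\times\}$. For $\epsilon=\pm$, an {\em $(i,\epsilon)$-reduction} of $z$ is a pair $z'$ in the $(i,\epsilon)$-panel of $z$ with $\Delta_i(z')\in R^\times$. The reduction is {\em proper} if $i\in\supp(z)$.
\end{Def}

\begin{Lem}\label{lem-reduction}
Let $z$ be generic.
\begin{enumerate}
\item For every $(i,\epsilon)$, the pair $z$ has an $(i,\epsilon)$-reduction. Each such reduction is generic and has support $\supp(z)\setminus\{i\}$.
\item Let $z_1$ be an $(i,+)$-reduction and $z_2$ a $(j,-)$-reduction of $z$, with $i\ne j$. Then some pair is both a $(j,-)$-reduction of $z_1$ and an $(i,+)$-reduction of $z_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma \ref{lem-minors}, on the $(i,\epsilon)$-panel the minor $\Delta_i$ is the absolute value of an integral linear form, and the other minors are constant. Let $p$ be a prime of $R$. Since $\delta_p(z)$ has length at most $1$, the shorter value of $\delta_p$ on the panel lies in $W_{I\setminus\{i\}}$. So the linear form is nonzero modulo $p$. Its content is therefore a unit of $R$, and it takes this value on a primitive vector. This proves (1).

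For (2), write $z_1=z_{ij}(\xi,\eta_0)$ and $z_2=z_{ij}(\xi_0,\eta)$. By Lemma \ref{lem-minors} (2), the pair $z_{ij}(\xi,\eta)$ has the required property.
\end{proof}

For $J\subset I$, the Kac-Moody group of the submatrix $A_J$ maps to $G$. This map is compatible with the $\varphi_i$ for $i\in J$ and with the Birkhoff decompositions, hence with the minors $\Delta_i$ for $i\in J$. We denote by $\Gamma_J(R)\subset\Gamma(R)$ the image of the group $\Gamma(R)$ of $A_J$.

\begin{Thm}\label{thm-ranktwo}
For every generalized Cartan matrix, $\Gamma(R)$ is generated by the subgroups $\Gamma_J(R)$ with $|J|=2$.
\end{Thm}

\begin{proof}
Let $H$ be the subgroup that they generate. It contains $G(R)$, and hence $T(R)$. By Proposition \ref{prop-transitive}, we can define the {\em class} of a unimodular pair by
\[ \cl(\gamma z^0)=\gamma H\in\Gamma(R)/H,\qquad\gamma\in\Gamma(R). \]
We must show that there is only one class.

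\begin{enumerate}
\item Suppose that $\gamma,\gamma'\in\Gamma(R)$, and that $\gamma z^0$ and $\gamma'z^0$ are joined by a path whose panels have indices in a set $J$ with two elements. Then $\gamma^{-1}\gamma'z^0$ is joined to $z^0$ by such a path, so it comes from a unimodular pair for $A_J$. Proposition \ref{prop-transitive} for $A_J$ gives $\gamma^{-1}\gamma'\in\Gamma_J(R)T(R)$. Hence the two pairs have the same class.

\item Let $z$ be generic. Every maximal sequence of proper reductions starting at $z$ ends at a unimodular pair. We claim that all these end points have the same class, which we then call $\cl(z)$. If $|\supp(z)|\le2$, this follows from (1). Otherwise we use induction on $|\supp(z)|$, so that the class of each proper reduction of $z$ is already defined. By Lemma \ref{lem-reduction} (2), every $(i,+)$-reduction and every $(j,-)$-reduction have the same class when $i,j\in\supp(z)$ are distinct. Consider the graph on $\supp(z)\times\{\pm\}$ which joins $(i,+)$ to $(j,-)$ for $i\ne j$. It is connected because $|\supp(z)|\ge3$. The claim follows.

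\item We claim that $\cl(z')=\cl(z)$ for every $(i,\epsilon)$-reduction $z'$ of $z$. This holds by definition if the reduction is proper, and by (1) if $\supp(z)$ is empty. In the remaining case choose $j\in\supp(z)$, so that $j\ne i$, and choose a $(j,-\epsilon)$-reduction $z''$ of $z$. Lemma \ref{lem-reduction} (2) gives a pair which is a proper reduction of $z'$ and a reduction of $z''$. By induction on the size of the support, $\cl(z')=\cl(z'')=\cl(z)$.
\end{enumerate}

Two generic pairs in a common panel have a common reduction, so they have the same class by (3). By Lemma \ref{lem-generic} (2), all unimodular pairs have the same class.
\end{proof}

\begin{Cor}\label{cor-spherical}
Assume that $a_{ij}a_{ji}\le3$ for all $i\ne j$. Then $\Gamma(R)=G(R)$. In particular, for $\lambda$ as in Proposition \ref{prop-lattice}, the stabilizer of $V^\lambda_\Z$ in $\pi_\lambda(G)$ is generated by the operators $\exp(e_i)$ and $\exp(f_i)$, $i\in I$.
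\end{Cor}

\begin{proof}
If $|J|=2$, the Kac-Moody group of $A_J$ is the simply connected Chevalley group of type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$. Its subgroup $\Gamma(R)$ consists of $R$-points of the Chevalley group scheme. Since $R$ is Euclidean, the group of $R$-points is generated by the root elements $x_\alpha(a)$ with $a\in R$ \cite[\S8]{St}. Each of these is conjugate to some $x_i(\pm a)$ by some $n_w$. Hence $\Gamma_J(R)\subset G(R)$, and Theorem \ref{thm-ranktwo} applies.
\end{proof}

In \cite{ACLM} a subgroup is called strongly integral if membership in $G(\Z)$ can be tested on a single vector. In $2$-spherical type, the whole of $U_-$ has this property.

\begin{Cor}
Assume that $a_{ij}a_{ji}\le3$ for all $i\ne j$ and that $\lambda$ is regular. If $u\in U_-$ and $uv_\lambda\in V^\lambda_\Z$, then $u\in G(\Z)$.
\end{Cor}

\begin{proof}
We have $v_\lambda^*\circ u^{-1}=v_\lambda^*$ and $v_\lambda^*(uv_\lambda)=1$. So $uv_\lambda$ is primitive, and (\ref{eqn-pairing}) shows that $uz^0$ is unimodular over $\Z$. Hence $ut\in\Gamma(\Z)=G(\Z)$ for some $t\in T$. As $ut\in B_-(\Z)$ multiplies each $v^*_{\omega_i}$ by $\pm1$, we have $t\in T(\Z)$.
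\end{proof}

\vskip 1cm

\section{The structure of $\Gamma(R)$ in rank two}

In this section, we study the groups of rank two to which Theorem \ref{thm-ranktwo} reduces the problem. We first take $R=\Z$, and after that a ring containing $1/2$.

\vskip 5mm

Let $I=\{1,2\}$, put $m_1=-a_{12}$ and $m_2=-a_{21}$, and assume that $m_1m_2\ge4$. Then $W$ is infinite dihedral. By (G3), $G/B_\pm$ is the set of edges of a tree $X_\pm$ with vertex set $G/P_1^\pm\sqcup G/P_2^\pm$. The product $X=X_+\times X_-$ is a contractible square complex, and its squares are the pairs.

A vertex $(gP_i^+,hP_k^-)$ is said to have type $(i,k)$. Each square $z$ has one vertex of each of the four types. The squares containing its vertex of type $(i,k)$ are the pairs $z_{ik}(\xi,\eta)$. They are the edges of the link of that vertex, which is the complete bipartite graph on the columns $\xi$ and the rows $\eta$.

Let $\{i,j\}=\{1,2\}$. We call the set of squares at a vertex of type $(i,i)$ an {\em $i$-block}. The minor $\Delta_j$ is constant on an $i$-block. If it is nonzero, the block contains an opposite pair by Proposition \ref{prop-birkhoff}. In that case Lemma \ref{lem-minors} gives an integer matrix $M$ such that, on the block,
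\begin{equation}\label{eqn-bilinear}
\Delta_i=|\eta M\xi|,\qquad|\det M|=\Delta_j^{m_j}.
\end{equation}

\begin{Thm}\label{thm-infinite}
Assume that $I=\{1,2\}$ and $a_{12}a_{21}\ge5$. Then $\Gamma(\Z)$ is not finitely generated. If $\lambda(\alpha_i^\vee)>0$ for some $i$, then the stabilizer of $V^\lambda_\Z$ in $\pi_\lambda(G)$ is not finitely generated, and it contains $\pi_\lambda(G(\Z))$ with infinite index.
\end{Thm}

\begin{proof}
Since $m_1m_2>4$, we can choose positive real numbers $\theta_1,\theta_2$ with
\[ 2\theta_1<m_1\theta_2\qquad\text{and}\qquad2\theta_2<m_2\theta_1. \]
We define the {\em height} of a vertex of type $(i,i)$ to be the value of $\Delta_j^{\theta_j}$ on its block. Vertices of types $(1,2)$ and $(2,1)$ are given height $0$. The group $\Gamma(\Z)$ preserves heights.

Let $E$ be a vertex of type $(i,i)$ and of positive height. We say that a square $z$ containing $E$ is {\em thin at $E$} if
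\[ 4\Delta_i(z)^2<\Delta_j(z)^{m_j}. \]
By (\ref{eqn-bilinear}) and Lemma \ref{lem-forest} in the appendix, the squares which are thin at $E$ form a forest in the link of $E$. If no vertex of $z$ is higher than $E$, then $\Delta_i(z)^2\le\Delta_j(z)^{2\theta_j/\theta_i}$, and here $2\theta_j/\theta_i<m_j$. So every sufficiently large number $N\ge1$ has the following property:
\begin{itemize}
\item[$(*)$] if a highest vertex $E$ of a square has height greater than $N$, then the square is thin at $E$.
\end{itemize}

Suppose that $\Gamma(\Z)$ has finitely many generators. Join a vertex of $z^0$ to its images under the generators by edge paths in $X$. Take $N$ as in $(*)$ and larger than all heights on these paths. The vertices of a unimodular square have height at most $1$. By Proposition \ref{prop-transitive}, any two vertices of unimodular squares are then joined by an edge path whose vertices have height at most $N$.

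Let $b$ be a large prime, with $b^{\theta_2}>N$. Since $\theta_2/\theta_1<m_2/2$, there is an integer $a$ prime to $b$ with
\[ b^{\theta_2/\theta_1}\le a<\tfrac12\,b^{m_2/2}. \]
Put $z=z^0_{12}(\xi,\eta)$, where $\xi=(a,1)^T$ and $\eta=(b,1)$. Then $\Delta_1(z)=a$ and $\Delta_2(z)=b$, so $z$ is generic. Let $E$, $E'$, $F$, $F'$ be its vertices of types $(1,1)$, $(2,2)$, $(1,2)$, $(2,1)$. By construction $E$ has height greater than $N$, the vertex $E'$ is at least as high as $E$, and $z$ is thin at $E$.

By Lemma \ref{lem-reduction}, each of $F$ and $F'$ is a vertex of a unimodular square. So they are joined by an edge path of height at most $N$. We close this path with the edges $F'E$ and $EF$. As $X$ is contractible, the resulting cycle is the boundary modulo $2$ of a finite set $\mathcal C$ of squares. Some square of $\mathcal C$ contains the edge $EF$, so the highest vertices of $\mathcal C$ have height greater than $N$.

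Suppose that $\mathcal C$ has a highest vertex $E^*\ne E$. The cycle does not pass through $E^*$. Hence the squares of $\mathcal C$ at $E^*$ form a finite nonempty subgraph of the link in which every vertex has even degree. By $(*)$, all these squares are thin at $E^*$. A forest has no such subgraph, so this case cannot occur.

Thus $E$ is the only highest vertex of $\mathcal C$. In particular $E'$ is not a vertex of $\mathcal C$, and $z\notin\mathcal C$. In the link of $E$, the squares of $\mathcal C$ form a subgraph whose only vertices of odd degree are the two ends of $z$. Adding $z$, we again obtain a finite nonempty subgraph with even degrees whose edges are all thin. This contradiction shows that $\Gamma(\Z)$ is not finitely generated.

Now assume that $\lambda(\alpha_i^\vee)>0$. The kernel of $\pi_\lambda$ fixes $v_\lambda$ and $v_\lambda^*$, so the Bruhat decompositions show that it lies in $P_j^+\cap P_j^-$. Being normal, it fixes all vertices of type $j$ in both trees. It therefore acts trivially on the trees and lies in $T$. Thus its intersection with $\Gamma(\Z)$ is contained in the finite group $T(\Z)$, and $\pi_\lambda(\Gamma(\Z))$ is not finitely generated. This group is the stabilizer of $V^\lambda_\Z$ by Proposition \ref{prop-lattice}. The index is infinite because $G(\Z)$ is finitely generated.
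\end{proof}

\vskip 5mm

The proof above uses the archimedean absolute value, through the fact that a nonzero integer has absolute value at least $1$. When $2$ is invertible this fact is lost, and the outcome is different.

\begin{Thm}\label{thm-half}
Let $A$ be any generalized Cartan matrix, of any rank, and assume that $1/2\in R$. Then $\Gamma(R)=G(R)$.
\end{Thm}

\begin{proof}
By Theorem \ref{thm-ranktwo} and Corollary \ref{cor-spherical}, we may assume that $I=\{1,2\}$ and $m_1m_2\ge4$. We now define the class of a unimodular pair by $\cl(\gamma z^0)=\gamma G(R)$ for $\gamma\in\Gamma(R)$. In this proof the coordinates $\xi,\eta$ are primitive vectors over $R$, and minors are taken up to units.

The unimodular pairs in the $j$-block of $z^0$ are the pairs $z^0_{jj}(\xi,\eta)$ with $\eta\xi=1$. Such $\xi$ and $\eta$ are the first column of a matrix $m\in SL_2(R)$ and the first row of $m^{-1}$, so the pair is $\varphi_j(m)z^0$. Translating by $\Gamma(R)$, we see that the unimodular pairs in any one block have the same class.

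If $z$ is generic and $\Delta_i(z)$ is a unit, the $j$-block of $z$ contains unimodular pairs by Lemma \ref{lem-reduction} (1). We define $\cl(z)$ to be their class. Suppose that $z$ and $z'$ are two such pairs in a common $(i,\epsilon)$-panel. By Lemma \ref{lem-reduction} (2) they have $(j,-\epsilon)$-reductions which lie in a common $(i,\epsilon)$-panel, and so $\cl(z)=\cl(z')$.

Thus for any generic pair $z$, all $(i,\epsilon)$-reductions of $z$ have the same class $\cl_{i,\epsilon}(z)$, and this class depends only on the $(i,\epsilon)$-panel of $z$. Using Lemma \ref{lem-reduction} (2) once more, we get
\[ \cl_{1,+}(z)=\cl_{2,-}(z)\qquad\text{and}\qquad\cl_{1,-}(z)=\cl_{2,+}(z). \]
We call $z$ {\em good} if all four classes agree. For this it suffices that $\cl_{i,+}(z)=\cl_{i,-}(z)$ for one index $i$. If all generic pairs are good, Lemma \ref{lem-generic} (2) shows that there is only one class, which is the assertion of the theorem.

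We call a nonzero element $b\in R$ {\em good} if every generic pair having $b$ as one of its minors is good. Units are good, because a pair with $\Delta_i\in R^\times$ is both an $(i,+)$-reduction and an $(i,-)$-reduction of itself. We claim the following.
\begin{itemize}
\item[$(**)$] If for every $m\ge1$ the group $(R/b^mR)^\times$ is generated by the classes of good elements prime to $b$, then $b$ is good.
\end{itemize}

Indeed, consider the $i$-block of a generic pair with $\Delta_j=b$, and put $c=b^{m_j}$. The minor $\Delta_i$ takes a unit value on the block. After changing both coordinates by $GL_2(R)$, we may therefore assume that $M=\diag(1,c)$ in (\ref{eqn-bilinear}). For $\xi=(\alpha,\beta)^T$ and $\eta=(\alpha',\beta')$ we then have
\[ \Delta_i=\alpha\alpha'+c\beta\beta'. \]
If $\alpha$ is prime to $c$, the panel obtained by fixing $\xi$ contains generic pairs, and we let $f(\xi)$ be its class. We define $f(\eta)$ in the same way when $\alpha'$ is prime to $c$. For a generic pair of the block, $\alpha$ and $\alpha'$ are prime to $c$, and the pair is good exactly when $f(\xi)=f(\eta)$. In particular, this equality holds whenever $\alpha\alpha'+c\beta\beta'$ is good and prime to $c$. By Lemma \ref{lem-congruence} in the appendix, $f$ is constant. This proves $(**)$.

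Let $p$ be a prime of $R$, and assume by induction that all smaller primes of $R$ are good. Consider the subgroup of $(\Z/p^m\Z)^\times$ generated by $-1$ and the prime numbers less than $p$, all of which are good. It maps onto $\mathbb F_p^\times$. It also contains $1-p$, which generates the kernel of the map to $\mathbb F_p^\times$ because $p$ is odd. So $p$ is good by $(**)$.

Finally, for any nonzero $b$, the group $(R/b^mR)^\times$ is generated by units and by primes of $R$ not dividing $b$. Hence every $b$ is good.
\end{proof}

\begin{Rmk}
For every generalized Cartan matrix we now have
\[ \Gamma(\Z)=G(\Z[1/2])\cap G(\Z_{(2)}). \]
Thus the lattice stabilizer always lies in a finitely generated subgroup of $\pi_\lambda(G)$, although by Theorem \ref{thm-infinite} it need not be finitely generated itself.
\end{Rmk}

\vskip 1cm

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

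\begin{Lem}\label{lem-forest}
Let $M$ be an integer $2\times2$ matrix with $D=|\det M|\ne0$. Consider the bipartite graph whose vertices are the primitive integer columns $\xi$ and rows $\eta$, up to sign, and in which $\xi$ is joined to $\eta$ when $4(\eta M\xi)^2<D$. This graph has no cycles.
\end{Lem}

\begin{proof}
Write $[u,u']$ for the determinant of two columns in $\mathbb R^2$. To a row $\eta$ we attach the column $\eta^\sharp$ defined by $[\eta^\sharp,u]=D^{-1/2}\eta Mu$ for all $u$. The linear map $\eta\mapsto\eta^\sharp$ has determinant $\pm1$. A cycle has length $n\ge4$, and it gives nonzero vectors $u_k$, $k\in\Z/n\Z$, which are alternately of the forms $\xi$ and $\eta^\sharp$. They satisfy
\[ |[u_k,u_{k+1}]|<\tfrac12\qquad\text{and}\qquad|[u_{k-1},u_{k+1}]|\ge1. \]
The second inequality holds because $u_{k-1}$ and $u_{k+1}$ are linearly independent vectors of a lattice of covolume $1$. We also have
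\[ [u_{k-1},u_{k+1}]\,u_k=[u_k,u_{k+1}]\,u_{k-1}+[u_{k-1},u_k]\,u_{k+1}. \]
Hence $\|u_k\|<\frac12(\|u_{k-1}\|+\|u_{k+1}\|)$ for all $k$. This is impossible when $\|u_k\|$ is maximal.
\end{proof}

For the second lemma we use the following case of the theorem of Vaserstein \cite{Va}, whose proof was corrected by Liehl \cite{Li}. {\em Let $R=\Z[1/n]$ with $n\ge2$, and let $c\in R$ be nonzero. Then the matrices $\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\cr&1\end{smallmatrix}\right)$, $r\in R$, generate the group of all matrices in $SL_2(R)$ which are upper unitriangular modulo $c$.} By taking unions, the same holds for every subring of $\Q$ containing $1/2$.

\begin{Lem}\label{lem-congruence}
Assume that $1/2\in R$, and let $c\in R$ be nonzero. Let $f$ be a function defined on the primitive columns $\xi=(\alpha,\beta)^T$ and the primitive rows $\eta=(\alpha',\beta')$ over $R$ whose first entries are prime to $c$. Let $\Sigma\subset R$ be a set of elements prime to $c$ which contains $1$ and generates $(R/cR)^\times$. If $f(\xi)=f(\eta)$ whenever $\alpha\alpha'+c\beta\beta'\in\Sigma$, then $f$ is constant.
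\end{Lem}

\begin{proof}
The solutions of $\alpha\alpha'+c\beta\beta'=1$ correspond to the matrices
\[ \begin{pmatrix}\alpha&\beta\\-c\beta'&\alpha'\end{pmatrix}\in SL_2(R). \]
Every $\xi$ and every $\eta$ in the domain of $f$ occurs in a solution. To such a matrix we attach the value $f(\xi)=f(\eta)$. Left multiplication by one of the generators above preserves either $\xi$ or $\eta$, so it preserves this value. By the theorem of Vaserstein and Liehl, the value depends only on $\alpha$ modulo $c$. Thus there is a function $F$ on $(R/cR)^\times$ with $f(\xi)=F(\alpha)$ and $f(\eta)=F(1/\alpha')$.

Let $a\in\Sigma$, and let $\xi$ be in the domain of $f$. Since $(\alpha,c\beta)$ is primitive, there is a primitive row $\eta$ with $\alpha\alpha'+c\beta\beta'=a$. Then $\alpha\alpha'\equiv a$ modulo $c$, so $\alpha'$ is prime to $c$ and $F(\alpha)=F(\alpha/a)$. As $\Sigma$ generates $(R/cR)^\times$, the function $F$ is constant.
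\end{proof}

\vskip 1cm

\end{document}
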